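# RANK AND THE JSJ STRUCTURE OF ORIENTABLE 3-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $M$ be a closed orientable irreducible 3-manifold with nontrivial Jaco-Shalen-Johannson decomposition, and let $r$ be the rank of $\pi_1(M)$. We show that $M$ has at most $3r-3$ pieces, even when the toroidal pieces are counted twice. If $p$ pieces are hyperbolic, and the Seifert pieces together have base $P$ and $f$ exceptional fibers, then $p\le r-1$ and
$$f-\chi(P)\le 3r-3-p.$$
These bounds are sharp for every $r\ge2$. They replace Heegaard genus by rank in theorems of Kobayashi and of Scharlemann and Schultens. The first is new for Heegaard genus as well, and settles a question raised by Scharlemann and Schultens.

## 1. Introduction

Two classical measures of the size of a closed orientable 3-manifold are its Heegaard genus $g$ and the rank $r$ of its fundamental group. Always $r\le g$. Boileau and Zieschang [BZ] found that the inequality can be strict, and Schultens and Weidmann [SW] constructed graph manifolds with $g=4k$ and $r\le 3k$. It is therefore natural to ask which topological consequences of small genus already follow from small rank.

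One such consequence is a bound on the JSJ decomposition. Kobayashi [Ko2] proved that there are at most $3g-3$ pieces. Scharlemann and Schultens [SS] proved that the number $p$ of non-Seifert pieces is at most $g-1$. They also attached to each Seifert piece $V$ an index $I_v^\epsilon(V)\in\frac12\mathbb Z$ and showed [SS, Corollary 6.8] that
$$p+\sum_V I_v^\epsilon(V)\le 3g-3.$$
Two kinds of toroidal piece, which they call *weakly toroidal*, have index only $3/2$. One fibers over the Möbius band with one exceptional fiber, the other over the once-punctured Möbius band with none. If there are $n'$ weakly toroidal pieces and $n$ other toroidal pieces, their bound on the number of pieces is thus $3g-3-n-n'/2$. They raised the question whether it can be lowered to $3g-3-n-n'$, and more generally whether the indices can be rounded up to integers.

Less has been known for rank. Suppose that the JSJ splitting is 2-acylindrical, as it is when no piece is an $I$-bundle. Then Weidmann's acylindrical accessibility theorem [We] bounds the number of pieces by $4r-3$ (compare [AL, Lemma 6.1]). Hill's refinement [Hi], which is optimal for abstract splittings, lowers this to $4r-5$. For $r=2$, Boileau and Weidmann [BW] describe the possible decompositions.

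Here we round up the indices and replace genus by rank at the same time. We prove (Theorem 6.4) that
$$p+\sum_V\lceil I_v^\epsilon(V)\rceil\le 3r-3.$$
In particular there are at most $3r-3-n-n'$ pieces, and $f-\chi(P)\le 3r-3-p$ (Corollary 6.5). Equality occurs, with $r=g$, for all $r\ge2$, $0\le p\le r-1$ and $0\le n'\le 2r/3$ (Proposition 6.7). We do not address those inequalities of [SS] that depend on the position of a Heegaard surface.

The proof folds a Cayley graph onto the Bass-Serre tree, in the manner of Stallings [St] and Bestvina and Feighn [BF]. The idea of counting the $r-1$ occasions on which unrelated subgroups meet comes from Weidmann's work [We]. The bound $p\le r-1$ follows quickly from that idea, and we claim no novelty for it. The new work is the accounting that yields the constant 3 and measures the Seifert pieces.

Section 2 collects facts about the tree, and Section 3 describes the folding. In Section 4 we use the folding to hand out a limited supply of coins to the pieces, and we check that the hyperbolic pieces and twisted $I$-bundles receive enough. Section 5 shows that any other piece is short of at most one coin. Section 6 finds that coin and draws the conclusions.

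## 2. Pieces and their tree

Let $M$ be a closed connected orientable irreducible 3-manifold. Let $\Theta$ be its family of canonical tori, that is, a minimal family of incompressible tori cutting $M$ into Seifert and atoroidal *pieces* [JS], [Jo]. We assume $\Theta\neq\emptyset$. By Thurston's theorem the non-Seifert pieces are hyperbolic. The group $G=\pi_1(M)$ is torsion-free, and its rank $r$ is at least 2. See [AFW] for background.

**Definition 2.1.** *A hyperbolic piece $V$ has* weight *$w(V)=1$. A Seifert piece $V$ with base surface $P$, with $f$ exceptional fibers and with $b$ boundary tori has weight*
$$w(V)=f-\chi(P)+\beta,\qquad \beta=\begin{cases}1&\text{if } f+b\le2,\\0&\text{otherwise.}\end{cases}$$

For Seifert pieces this is $\lceil I^\epsilon_v(V)\rceil$; see [SS, Definition 4.5]. Call the twisted $I$-bundle over the Klein bottle a *Klein piece*. It has weight 1 for both of its fibrations. By inspection, atoroidal pieces have weight 1 and toroidal pieces have weight at least 2.

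If $M$ consists of a single piece $T^2\times I$, or of two Klein pieces, its total weight is at most 2 and our inequalities are obvious. We exclude these cases. Then no two Klein pieces are adjacent, and every other Seifert piece is *large*: its base orbifold has negative Euler characteristic.

Let $T$ be the Bass-Serre tree of $\Theta$, with stabilizers $G_v$ and $G_e\cong\mathbb Z^2$. It has no proper invariant subtree. If $v$ lies over a large piece, let $F_v\le G_v$ be the subgroup generated by the regular fiber. Otherwise put $F_v=1$. We use three standard facts.

**(T1)** If $v$ is not a Klein vertex and $e\ne e'$ are edges at $v$, then $G_e\cap G_{e'}=F_v$, and $G_e/F_v$ is torsion-free. Consequently, if $c\in G_e-F_v$, $t\in G_v$ and $t^{-1}ct\in G_e$, then $t\in G_e$. In particular all roots of $c$ in $G_v$ lie in $G_e$.

**(T2)** At a Klein vertex, $G_v=\langle a,z\mid zaz^{-1}=a^{-1}\rangle$. There are two edges, both with stabilizer $G_e=\langle a,z^2\rangle$. Call the elements of $G_v-G_e$ *glides*, and the nontrivial powers of $a$ and of $z^2$ *special*. Every glide is a power of a square root of $z^2$. If a glide conjugates a nontrivial power of $c\in G_e$ into $\langle c\rangle$, then $c$ is special.

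**(T3)** Fibrations on the two sides of a canonical torus never agree. This applies to both fibrations of a Klein piece, whose fibers are $a$ and $z^2$.

**Lemma 2.2.** *Let $1\ne c\in F_u$. The vertices fixed by $c$ are $u$, its neighbors, and the vertices just beyond its Klein neighbors. If $v\ne u$, then $c\notin F_v$, and every root of $c$ in $G_v$ lies in $F_u$.*

*A special element at a Klein vertex $u$ fixes only $u$ and its two neighbors, and lies in no $F_v$.*

**Proof:** At a non-Klein neighbor $v$ we have $c\notin F_v$ by (T3), so $c$ fixes no further edge there by (T1). At a Klein neighbor, $c$ is not special. The vertex beyond is $tu$ for a glide $t$, and $c\notin tF_ut^{-1}=F_{tu}$ by (T2), so $c$ fixes no further edge at $tu$. The argument for special elements is the same.

Suppose $c$ has a root in $G_v$, where $v\ne u$, and let $e$ be the edge at $v$ pointing toward $u$. The root lies in $G_e$ by (T1) or (T2). Since $F_u$ is a direct factor of $G_e$, it lies in $F_u$. □

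A *side* is a boundary torus of a piece, so each torus of $\Theta$ has two sides. An edge at $v$ determines a side of the piece under $v$.

**Definition 2.3.** *A subgroup $L\le G_v$ is* peripheral *if it is nontrivial and fixes an edge at $v$. It* meets *the side $s$ if some element of $L-F_v$ fixes an edge at $v$ that determines $s$. A* $V$-fiber element *is a nontrivial element of some $F_u$ with $u$ over the piece $V$.*

A peripheral subgroup not contained in $F_v$ meets exactly one side. At a non-Klein vertex, a cyclic subgroup that meets a side is peripheral and intersects $F_v$ trivially, by (T1).

## 3. Generating sets vs. canonical tori

Take the Cayley graph of $G$ for $r$ generators. After subdivision it is a connected graph $X$ with a free $G$-action and an equivariant map $\pi:X\to T$ taking edges to edges. We alter $X$ by the following moves. Each is an equivariant identification through which $\pi$ factors.

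- **Pull.** Let $\eta=[y,x]$ be an edge whose stabilizer $C$ is smaller than $B=G_y\cap G_{\pi(\eta)}$. Identify $\eta$ with all its $B$-translates. The stabilizer of $\eta$ becomes $B$, and $A=G_x$ becomes $H=\langle A,B\rangle$.
- **Merger.** Let $[y,x]$ and $[y,x']$ be edges in different orbits, with the same image in $T$ and the same stabilizer $C$. Suppose $x$ and $x'$ are in different orbits. Identify the two edges. The stabilizers $A=G_x$ and $B=G_{x'}$ are replaced by $H=\langle A,B\rangle$.
- **Loop move.** Do the same when $x'=tx$ for some $t\in G$, choosing $t=1$ if $x'=x$. Then $A=G_x$ becomes $H=\langle A,t\rangle$. Here $t\in G_{\pi(x)}$ and $C\le A\cap tAt^{-1}$.

Suppose no pull is possible. Then two distinct edges at $y$ with the same image have the same stabilizer and lie in different orbits. So some move is possible unless $\pi$ is locally injective. Mergers and loop moves reduce the number of edge orbits, and pulls enlarge a subgroup of $\mathbb Z^2$, so the process stops. At that point $\pi$ embeds $X$ as an invariant subtree, and $X=T$. Fix one such sequence of moves for the rest of the paper.

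The letters $A,B,C,H,t$ keep the meanings above. The *site* of a move is $v=\pi(x)$, and the move is *at* the piece under $v$. Its *inputs* are $A$ and $B$, or $A$ alone for a loop move. Its *output* is $H$. These are regarded as subgroups of $G_v$. Each input contains $C$ and is contained in a vertex stabilizer of the current graph. Each nontrivial vertex stabilizer is conjugate to an earlier output.

**Definition 3.1.** *A* seed *is a loop move with $A=1$ and $t\ne1$; it is peripheral if $\langle t\rangle$ is. A* junction *is a move with $C=1$, $A\neq1$ and $B\ne1$ (for a loop move, $t\ne1$). An* arm *is an input of a junction that is peripheral and not contained in $F_v$. An arm lies* on *the torus whose side it meets.*

If $C=1$ and the move is neither a seed nor a junction, then the output equals an input, and any other input is trivial.

**Lemma 3.2.** *If $M$ has $\nu$ pieces, there are $r-1+\nu-|\Theta|$ loop moves and at most $r-1$ junctions.*

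**Proof:** The first Betti number of $X/G$ goes from $r$ to $|\Theta|-\nu+1$. It drops by one at each loop move and is otherwise unchanged.

The number of free edge orbits minus the number of free vertex orbits goes from $r-1$ to $0$. A move with $C\neq1$ changes neither number. A move with $C=1$ removes one free edge orbit. It removes at most one free vertex orbit, and none if it is a junction. □

**Lemma 3.3.** *Consider a move at a non-Klein piece $V$, with site $v$.*

1. *Suppose it is neither a seed nor a junction, $H\neq 1$, and each nontrivial input is peripheral and intersects $F_v$ trivially. Then there is a nontrivial input, and $H$ fixes the same edge at $v$ as this input. If the inputs are cyclic and the move is not a loop move, then $H$ is cyclic.*
2. *Suppose it is a seed, and no nontrivial power of $t$ fixes an edge. Then some junction at $V$ has an input that is not an arm.*

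**Proof:** (1) is clear if $C=1$. Otherwise $C$ fixes a unique edge $e$ at $v$. The inputs lie in $G_e$, and so does $t$ by (T1). Two cyclic subgroups of $\mathbb Z^2$ with nontrivial intersection generate a cyclic group.

For (2), take the first move that enlarges the vertex stabilizer $\langle t\rangle$. Its group $C$ is trivial, so it is a junction, and its input $\langle t\rangle$ is not peripheral. □

**Definition 3.4.** *A torus $\tau\in\Theta$ is* opened *by the first move that either is a junction with an arm on $\tau$, or has a noncyclic output meeting a side of $\tau$. If this move has no arm on $\tau$, then it* derives *each side of $\tau$ that its output meets.*

Every torus is opened, because the sequence ends at $T$.

**Lemma 3.5.** *Up to and including the opening of $\tau$, every input that meets a side of $\tau$ is cyclic. If a move at a non-Klein piece derives the side $s$, then either no input meets $s$, or the move is a loop move, not a seed, with peripheral output.*

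**Proof:** For inputs that are vertex stabilizers, the first assertion holds by definition. Suppose the group $B$ of a pull is noncyclic and meets a side of $\tau$. Then $\pi(\eta)$ lies over $\tau$ and $B\not\le F_{\pi(y)}$. So $G_y$ is noncyclic and meets a side of $\tau$, and $\tau$ was opened earlier.

Now suppose an input of the move deriving $s$ meets $s$. This input is cyclic, hence peripheral with trivial intersection with $F_v$. The move is not a seed, and it is not a junction because it has no arm on $\tau$. Its output is noncyclic, so $C\ne1$. Then $C$ meets $s$, and so all inputs meet $s$ and are cyclic. Apply Lemma 3.3(1). □

**Definition 3.6.** *The* owner *of a move is the piece at which it occurs, with two exceptions for seeds. If $t\in F_u$, the owner is the piece under $u$. If $t$ lies in no $F_u$ but fixes a Klein vertex, the owner is that Klein piece.*

*The* birth *of a non-Klein piece $V$ is the first move that is a seed owned by $V$, or is a junction at $V$, or has a $V$-fiber element in its output.*

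Owners are well defined by Lemma 2.2 and (T1). A seed at $V$ that $V$ does not own is peripheral. Up to and including the birth of $V$, no input contains a $V$-fiber element. Induction with Lemma 3.3(1) therefore gives:

$(*)$ *Before the birth of $V$, every nontrivial vertex stabilizer over $V$ is peripheral. Lemma 3.3(1) applies to every move at $V$, up to and including the birth, that has $H\ne1$ and is neither a seed nor a junction.*

In particular every non-Klein piece has a birth.

**Lemma 3.7.** *Suppose the birth of $V$ is not a seed owned by $V$. If it is a junction at $V$, then its input $A$ is an arm on some torus $\tau$. Otherwise its output is noncyclic and meets a side of some torus $\tau$ adjacent to $V$.*

Choose such a $\tau$, and say that $V$ *claims* it. A claimed torus is opened no later than the birth of the claimant. A piece born by a seed that it owns claims nothing.

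**Proof:** The first case follows from $(*)$. In the second, $H$ contains some $1\ne c\in F_u$ with $u$ over $V$. Let $v$ be the site.

Suppose $H$ is cyclic. A nontrivial input would contain a nontrivial power of $c$, so the move is a seed. If $v\ne u$, then $t\in F_u$ by Lemma 2.2. If $v=u$, then either $t\in F_u$ or $t$ is not peripheral, by (T1). In each case $V$ owns the seed, contrary to hypothesis.

So $H$ is noncyclic. If $v\neq u$, then $c\notin F_v$ fixes the edge at $v$ pointing toward $u$. By Lemma 2.2 this edge lies over a torus adjacent to $V$. If $v=u$, then $H$ is peripheral by $(*)$, and so meets a side of $V$. □

**Lemma 3.8.** *No torus is claimed by two different pieces.*

**Proof:** Suppose $V\ne V'$ both claim $\tau$. Consider the first move whose output meets a side of $\tau$. Say it is at $V$, and the edge involved is $e=[v,v']$. Neither piece is born before this move.

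No input meets a side of $\tau$. For vertex stabilizers this holds by the choice of move. If the group $B$ of a pull met a side of $\tau$, then so would $G_y$, because $B$ contains no $V'$-fiber element.

The move is therefore not a junction, since a junction would be the birth of $V$ and would have an arm on $\tau$. By $(*)$ it must be a seed, with $t\in G_e-F_v$. If $t\in F_{v'}$, it is owned by $V'$. Otherwise $t$ fixes only $v$ and $v'$, and it is owned by $V$. So one of the two pieces is born by a seed that it owns, a contradiction. □

## 4. First estimates

We distribute coins by four rules.

1. Each loop move gives one coin to its owner.
2. Each junction has two coins. For each arm it puts one on the torus of that arm. Any others go to its owner.
3. Each torus has one further coin of its own. For each of its sides that is not derived, it pays one coin to the piece on that side. What remains is its *surplus*.
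4. If a torus is adjacent to only one non-Klein piece, that piece takes the surplus. Otherwise a surplus of two or more is shared so that both pieces get at least one coin, and a surplus of one goes to the claimant, if there is one.

The payments in Rule 3 are possible. A torus opened by a junction with an arm on it holds at least two coins, and any other torus has a derived side. If the torus carries $k$ arms in all, its surplus is $k-1$ in the first case and at least $k$ in the second.

It follows that if a non-Klein piece $V$ receives no surplus from an adjacent torus $\tau$, then:

**(S1)** $\tau$ carries at most two arms, and at most one if $V$ is the only non-Klein piece adjacent to $\tau$.

**(S2)** If $V$ claims $\tau$, then $\tau$ carries at most one arm. Such an arm belongs to the opening move, so it occurs no later than the birth of $V$.

By Lemma 3.2 the total number of coins is at most
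$$(r-1+\nu-|\Theta|)+2(r-1)+|\Theta|=3r-3+\nu. \tag{1}$$
Our aim is to show that each piece $V$ receives at least $w(V)+1$.

**Proposition 4.1.** *At each hyperbolic piece $V$ there is a junction, and $V$ receives at least two coins.*

**Proof:** If there is a nonperipheral seed at $V$, then by (T1) no nontrivial power of $t$ fixes an edge. The seed gives $V$ one coin, and the junction of Lemma 3.3(2) gives another.

Suppose there is no such seed. By Lemma 3.3(1), nontrivial stabilizers over $V$ remain peripheral until a junction occurs at $V$. So a junction does occur. Take the first one. All its inputs are arms.

Each side $s$ met by one of these arms brings $V$ a coin. If $s$ is not derived, this is Rule 3. If $s$ is derived, it is derived by an earlier move at $V$. By Lemmas 3.3(1) and 3.5, that move is a loop move, not a seed, and its output meets no other side. Rule 1 gives the coin.

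If the junction is a loop move, Rule 2 gives a second coin. If it has two arms meeting different sides, we also have two coins. In the remaining case it has two arms on one torus $\tau$. If $V$ owns a seed, that seed gives the second coin. If not, the junction is the birth of $V$, and $V$ claims $\tau$. Then $V$ receives surplus, by (S2). □

**Proposition 4.2.** *Each Klein piece $K$ receives at least two coins.*

**Proof:** Say that a loop move at $K$ *introduces a glide* if $t$ is a glide and $A$ contains none. Such a move is owned by $K$. At any time, the number of vertex orbits over $K$ whose stabilizers contain glides is at most the number of such moves so far. In particular there is at least one such move.

If the side of $K$ is not derived, Rule 3 gives a second coin. So consider a move that derives it. If this is a junction, it has no arms, and $K$ receives both its coins. Otherwise $C\ne1$, the inputs are cyclic by Lemma 3.5, and the output is not cyclic.

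**Case 1:** *The move is a pull or a merger.* If neither input contained a glide, the output would be cyclic. If just one did, the other would lie in $\langle z^2\rangle$, and the output would be cyclic by (T2). So both contain glides. The move is a merger, and two earlier moves introduced glides.

**Case 2:** *The move is a loop move.* It gives $K$ a coin, and we are done unless it introduces a glide. If it does, $A$ is generated by a special element, by (T2).

Take the first move whose output contains a special element $c$ at a vertex $u$ over $K$. By Lemma 2.2 this output meets a side of the torus bounding $K$. That torus is not yet opened, so the output is cyclic. A nontrivial input would contain a nontrivial power of $c$, so the move is a seed. Its generator commutes with $c$, and hence fixes the midpoint $u$ of the segment fixed by $c$. It lies in no $F_v$, since $c$ does not. So $K$ owns this seed, which gives the second coin. □

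## 5. Large Seifert pieces

Fix a large piece $V$, with $P,f,b,\beta$ as in Definition 2.1. Write $\chi(P)=2-h-b$. Then
$$w(V)+1=h+f+b-1+\beta,$$
and $\beta=1$ forces $h\ge1$.

Let $Q$ be the fundamental group of the base orbifold. For $v$ over $V$ we identify $G_v/F_v$ with $Q$, and a bar denotes the image in $Q$. The *boundary subgroups* $\bar G_e$ are infinite cyclic. Their nontrivial elements are *boundary elements*. Each boundary element lies in a unique boundary subgroup, and so belongs to a definite side.

**Definition 5.1.** *For a finitely generated $L\le Q$, let $d(L)$ be its rank. Let $R(L)$ be the rank of the quotient of $L$ obtained by killing all its boundary elements. Define $R'(L)$ in the same way, killing the torsion elements as well. For $L\le G_v$ these symbols refer to $\bar L$. For a loop move we set $d(B)=R(B)=R'(B)=1$.*

If $L$ has infinite index in $Q$, then
$$L=L_0*\langle c_1\rangle*\dots*\langle c_k\rangle, \tag{2}$$
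where the $\langle c_i\rangle$ represent the $L$-conjugacy classes of nontrivial intersections of $L$ with boundary subgroups. Indeed, the corresponding orbifold cover is noncompact. A compact core containing its closed boundary curves therefore has at least one more boundary curve, and (2) comes from the standard presentation of the core. By Grushko's theorem, $d(L)=R(L)+k$. After conjugating (2), any given nontrivial intersection can serve as $\langle c_1\rangle$.

**Lemma 5.2.** *Suppose the inputs of a move at $V$ have images of infinite index in $Q$. Then $\bar H$ has a generating set with at most $d(A)+d(B)$ members, and at most $d(A)+d(B)-1$ if $\bar C\ne1$, with the following property. All but at most $R(A)+R(B)$ of its members are boundary elements belonging to sides met by the inputs.*

**Proof:** Take minimal generating sets adapted to (2) for the images of the inputs, together with $\bar t$ for a loop move. This suffices if $\bar C=1$. Otherwise let $\Pi$ be the boundary subgroup containing $\bar C$, and arrange that $\bar A\cap\Pi=\langle c_1\rangle$.

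For a pull or a merger, arrange also that a generator of $\bar B$ lies in $\Pi$. Replace it and $c_1$ by one generator of the cyclic group they generate.

For a loop move, $\bar A\cap \bar t^{-1}\Pi\bar t\neq1$. After multiplying $\bar t$ on the right by an element of $\bar A$, we have $\bar tc_i\bar t^{-1}\in\Pi$ for some $i$. If $i=1$, then $\bar t\in\Pi$ by (T1), and we replace $c_1$ and $\bar t$ by one element of $\Pi$. If $i\ne1$, we replace $c_1$ and $c_i$ by a generator of $\langle c_1,\bar tc_i\bar t^{-1}\rangle$. □

**Definition 5.3.** *The* filling move *is the first move at $V$ for which $\bar H$ has finite index in $Q$. Let $J_0$ be the set of sides of $V$ derived before it, and $J_1$ the set derived by it. Put $j=|J_1|$. Call a loop move at $V$* counted *unless it is a peripheral seed, and put*
$$\rho=\#\{\text{counted moves}\}-|J_0|.$$
*A* torsion seed *is a nonperipheral seed at $V$ for which $\bar t$ has finite order.*

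The output of the filling move is noncyclic and meets every side of $V$, so no side of $V$ is derived later. By Lemma 3.5, no input of the filling move meets a side in $J_1$.

The counted moves and Rule 3 together give $V$ exactly $\rho+b-j$ coins. Call all its other coins *spare*. We must prove
$$\rho+\#\{\text{spare coins}\}\ \ge\ h+f+j-1+\beta. \tag{3}$$

**Lemma 5.4.** *We have $R(Q)\le\rho$, and $R(A)+R(B)\le\rho$ at the filling move. If a torsion seed precedes the filling move, then also $R'(Q)\le\rho-1$, and $R'(A)+R'(B)\le\rho-1$ at the filling move.*

**Proof:** Sum $R(G_x)$ over the vertex orbits of $X$ lying over $V$. This sum starts at $0$ and ends at $R(Q)$. Since $R(H)\le R(A)+R(B)$, and since $R$ vanishes on peripheral groups, a counted move raises the sum by at most one and no other move raises it.

A move that derives $k\geq1$ sides of $J_0$ improves this estimate by $k$. By Lemma 3.5 there are two possibilities. If it is a counted move with peripheral output, then $k=1$ and $R(H)=0$. Otherwise no input meets any of the $k$ sides. In $\bar H$, kill the boundary elements belonging to all other sides. The quotient is generated by $R(A)+R(B)$ elements, and by (2) it has rank at least $R(H)+k$.

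Adding these estimates over all moves gives $R(Q)\le\rho$. At the filling move, $R(A)+R(B)$ is at most the current sum, plus one if that move is counted. This gives the second inequality.

The same argument applies to $R'$. A torsion seed is a counted move that derives nothing and has $R'(H)=0$, so it saves one more. □

We need two facts about ranks.

**Lemma 5.5.** *Let $L$ be a free product of $a$ infinite cyclic groups and $f$ nontrivial finite cyclic groups, and let $L'$ have finite index in $L$. Then $\operatorname{rank}L'\ge a+f-1$. If equality holds, then $a=0$, $L'$ is torsion-free, and either $f=1$ or all the factors have order 2.*

**Proof:** Let $n$ be the index. Let $k_i\le\lfloor n/2\rfloor$ be the number of free orbits of the $i$-th finite factor on $L/L'$. The theorems of Kurosh and Grushko give $\operatorname{rank}L'=n(a+f-1)+1-\sum k_i$, that is,
$$\operatorname{rank}L'-(a+f)=(n-1)(a+f-1)-\sum k_i.$$
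This is nonnegative if $a\ge1$ or $n=1$. The case $a=0$, $f=1$ is obvious. If $a=0$ and $n,f\ge2$, the right side is at least $\frac12(n-2)(f-2)-1\ge-1$. Equality requires $k_i=n/2$ for all $i$, so every factor has order 2 and acts freely on $L/L'$. □

**Lemma 5.6.** *We have $R(Q)\ge R'(Q)=h$ and $R(Q)\ge f-2$. Moreover $R(Q)\ge h+f-1$ if $h\ge1$, or if $f=3$, or if all cone points have order 2.*

**Proof:** $R(Q)$ is the rank of the group of the closed orbifold obtained by capping off the boundary,
$$\hat Q=\langle a_1,\dots,a_h,x_1,\dots,x_f\mid x_i^{q_i},\ Wx_1\cdots x_f\rangle,$$
where $W$ is the usual product of squares or commutators. Killing the torsion leaves a closed surface group of rank $h$.

Suppose $h\ge1$. Every unit quaternion is both a square and a commutator of unit quaternions. So $\hat Q$ has a representation taking each $x_i$ to a unit quaternion $\xi_i$ of order $q_i$. Let $\hat Q$ act on $\mathbb H=\mathbb R^4$ by left multiplication. Since $1+\xi_i+\dots+\xi_i^{q_i-1}=0$, only the last relator restricts the values of a cocycle on the generators. So the cocycles form a space of dimension at least $4(h+f-1)$. A cocycle is determined by its values on any generating set, and hence $R(Q)\ge h+f-1$.

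Suppose $h=0$. If all $q_i=2$, use homology mod 2. If $f=3$, then $\hat Q$ is a triangle group and is not cyclic. If $f\le2$ there is nothing else to prove. In the remaining cases $\hat Q$ is a cocompact Fuchsian group of signature $(0;q_1,\dots,q_f)$. By the theorem of Peczynski, Rosenberger and Zieschang [PRZ], such a group has rank $f-1$ or $f-2$. □

For a nonempty set $S$ of sides of $V$, let $Q_S$ be the quotient of $Q$ obtained by killing the boundary elements of all sides *not* in $S$. It is a free product of $h+|S|-1$ infinite cyclic groups and the $f$ cone point groups.

**Proposition 5.7.** *If $h\ge1$, then $\rho\ge h+f+j-1$. If $h=0$, then $\rho\ge f+j-2$. In particular (3) holds whenever $V$ has a spare coin.*

**Proof:** If $j=0$, combine Lemmas 5.4 and 5.6. If $j\ge1$, consider the image in $Q_{J_1}$ of the output of the filling move. It has finite index, and by Lemmas 5.2 and 5.4 it is generated by $\rho$ elements. Apply Lemma 5.5. □

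## 6. The final computation

We continue with the large piece $V$. In the next two lemmas we assume that **$V$ has no spare coin**. Then every junction at $V$ has two arms, every seed owned by $V$ is a nonperipheral seed at $V$, and (S1) and (S2) hold at every torus adjacent to $V$.

Call a nontrivial group *fibral* if it lies in some $F_u$ with $u$ over $V$. No seed has fibral output, since $V$ would own it and it would be peripheral. Every fibral input of a junction is an arm: this was just noted for junctions at $V$, and elsewhere it follows from Lemma 2.2.

Give each arm a *value*: $\frac12$ if its junction is at $V$ and $0$ otherwise, plus $1$ if the arm is fibral. Let $D$ be the total value of all arms up to and including the filling move. Equivalently, $D$ is the number of junctions at $V$ plus the number of fibral inputs of junctions, over the same period. In particular $D$ is an integer.

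Let $N$ be the size of the generating set that Lemma 5.2 provides for the filling move.

**Lemma 6.1.** *$N\le D+1$.*

**Proof:** For a finitely generated $L\le G_v$ put
$$\theta(L)=\begin{cases}-1&\text{if $L$ is fibral,}\\ d(L)-1&\text{if $v$ is over $V$ and $L$ is nontrivial and not fibral,}\\ 0&\text{otherwise.}\end{cases}$$
A subgroup of an edge group has $\theta=-1$ if it is fibral and $\theta=0$ if not, whichever endpoint is used. If $v$ is over $V$ and $L\ne1$, then $\theta(L)=d(L)-1-\delta(L)$, where $\delta(L)=1$ if $L$ is fibral but not contained in $F_v$, and $\delta(L)=0$ otherwise.

Summing over orbits of vertices and edges of $X$, set
$$\Phi=\sum_x\theta(G_x)-\sum_\eta\theta(G_\eta).$$
Initially $\Phi=0$. A move changes $\Phi$ by
$$\Delta=\theta(H)-\theta(A)-\theta(B)+\theta(C),$$
where $\theta(B)=\delta(B)=0$ for a loop move. We follow $\Phi$ through the filling move, and at that last move we use $N$ in place of $d(H)$. Lemma 5.2 applies to all moves at $V$ in this period. For moves at other pieces, $\theta(H)\le0$.

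**Step 1:** *Moves with $C=1$.* A seed has $\Delta=\theta(H)\le0$. A move that is neither a seed nor a junction has $\Delta=0$. For a junction not at $V$, $\Delta$ is at most the number of fibral inputs. For a junction at $V$, Lemma 5.2 gives $\Delta\le1+\delta(A)+\delta(B)$. So each junction raises $\Phi$ by at most its contribution to $D$.

**Step 2:** *Moves with $C\ne1$ have $\Delta\le0$.* If there are two fibral inputs, they lie in the same $F_u$ by Lemma 2.2. Then $H$ and $C$ are fibral and $\Delta=0$.

Otherwise at most one input is fibral, and if one is, so is $C$. This settles moves not at $V$. For a move at $V$ it gives $\delta(A)+\delta(B)+\theta(C)\le0$, and we have
$$\Delta\le \bigl(d(H)-d(A)-d(B)+1\bigr)+\bigl(\delta(A)+\delta(B)+\theta(C)\bigr).$$
If $\bar C\ne1$, the first bracket is at most $0$ by Lemma 5.2. If $C\le F_v$, the first bracket is at most $1$ and the second equals $-1$.

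**Step 3:** We now know that $\Phi\le D$ just after the filling move. It remains to see that $\Phi\ge N-1$ at that time.

Consider the subgraph of $X/G$ formed by the vertices and edges with nontrivial stabilizers. By induction on the moves, each of its components has a vertex whose stabilizer contains the output of a seed. That vertex is not fibral. Root a spanning tree of the component there, and assign to each fibral vertex the first edge on its path to the root. These edges are distinct and fibral.

So each negative term of $\Phi$ is cancelled by an edge term. The output of the filling move contributes $N-1$, and all remaining terms are nonnegative. □

**Lemma 6.2.** *Put $b'=b-j$. Then $D\le2b'$. Unless a torsion seed precedes the filling move, $D\le 2b'-2$.*

**Proof:** By Lemma 2.2, every arm of positive value lies on a torus adjacent to $V$. A torus with a side in $J_1$ carries no arm up to and including the filling move. So only the tori adjacent to $V$ with no side in $J_1$ contribute to $D$, and there are at most $b'$ of them.

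Let $\tau$ be one of these. If $\tau$ joins $V$ to a different non-Klein piece, it carries at most two arms by (S1). An arm on $\tau$ whose junction is at $V$ cannot be fibral, by Lemma 2.2, so each arm has value at most 1. Otherwise $\tau$ carries at most one arm, of value at most $\frac32$. Thus $D\le2b'$.

Suppose $V$ claims a torus $\tau$. By $(*)$, either the filling move comes after the birth of $V$, or the two coincide and are a junction with an arm on $\tau$. Either way $\tau$ has no side in $J_1$. By (S2), $\tau$ carries at most one arm, occurring no later than the birth. That arm is not fibral, so its value is at most $\frac12$. Hence $D\le2(b'-1)+\frac12$, and $D\le 2b'-2$ because $D$ is an integer.

If $V$ claims nothing, its birth is a nonperipheral seed at $V$, which precedes the filling move. If $\bar t$ had infinite order, then by (T1) no nontrivial power of $t$ would fix an edge, and Lemma 3.3(2) would give $V$ a spare coin. So the birth is a torsion seed. □

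**Proposition 6.3.** *Each large piece $V$ receives at least $w(V)+1$ coins.*

**Proof:** Suppose (3) fails. By Proposition 5.7, $V$ has no spare coin, and one of the two cases below holds. No finite index subgroup of $Q$ is cyclic, so $N\ge2$. Lemmas 6.1 and 6.2 then give $D\ge1$ and $b'\ge1$.

**Case 1:** *$h\ge1$, $f+b\le2$ and $\rho=h+f+j-1$.*

Since $\rho\ge R(Q)\ge h$, we have $f+j\ge1$. But $f+j+b'\le2$, so $f+j=b'=1$ and $\rho=h$. Now $D>2b'-2$, so a torsion seed precedes the filling move. Lemma 5.4 gives $h=R'(Q)\le\rho-1=h-1$, a contradiction.

**Case 2:** *$h=0$ and $\rho=f+j-2$.*

Let $H$ be the output of the filling move. For a side $s\notin J_1$ put $S=J_1\cup\{s\}$. We first show that the image of $\bar H$ in $Q_S$ has rank at least $f+j=\rho+2$. If not, Lemma 5.5 gives $j=0$. Then $f=\rho+2\ge2$, so all cone points have order 2. But then $\rho\ge R(Q)\ge f-1$ by Lemma 5.6, which is false.

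By Lemmas 5.2 and 5.4, our $N$ generators consist of boundary elements belonging to sides outside $J_1$, together with $m\le\rho$ other elements. By the previous paragraph, each of the $b'$ sides outside $J_1$ accounts for at least $\rho+2-m$ of these boundary elements. Hence
$$D+1\ge N\ge m+b'(\rho+2-m)\ge\rho+2b'.$$
By Lemma 6.2, $\rho\le1$ and a torsion seed precedes the filling move. By Lemma 5.4, it follows that $\rho=1$ and that $R'(A)+R'(B)=0$ at the filling move. Thus $f+j=3$.

If $j=0$, then $f=3$, and Lemma 5.6 gives $R(Q)\ge2>\rho$, which is impossible. So $j\ge1$, and $Q_{J_1}$ is an infinite group of rank 2. The image of $\bar H$ in it has finite index and rank at most $m\le1$. By Lemma 5.5 this image is torsion-free.

On the other hand, $R'(A)+R'(B)=0$ means that the filling move is not a loop move, and that $\bar A$ and $\bar B$ are generated by torsion elements and boundary elements. The latter belong to sides outside $J_1$. All these generators therefore have trivial image in $Q_{J_1}$. So the image of $\bar H$ is trivial, contradicting its finite index. □

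**Theorem 6.4.** *Let $M$ be a closed orientable irreducible 3-manifold with at least one canonical torus. Let $r$ be the rank of $\pi_1(M)$, and let $p$ be the number of non-Seifert pieces. Then $p\le r-1$, and, summing over all pieces,*
$$\sum_V w(V)\le 3r-3.$$

**Proof:** The first inequality follows from Proposition 4.1 and Lemma 3.2. By Propositions 4.1, 4.2 and 6.3, the pieces receive at least $\nu+\sum w(V)$ coins in all. Compare with (1). □

**Corollary 6.5.** *Let $M$ be as in Theorem 6.4, with Heegaard genus $g$. If $M$ has $n'$ weakly toroidal pieces and $n$ other toroidal pieces, then its number of pieces is at most*
$$3r-3-n-n'\ \le\ 3g-3-n-n'.$$
*If its Seifert pieces together have base $P$ and $f$ exceptional fibers, then*
$$f-\chi(P)\le 3r-3-p-n'.$$

**Proof:** Every piece has weight at least 1, and toroidal pieces have weight at least 2. Weakly toroidal pieces have $\beta=1$. □

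**Corollary 6.6.** *Theorem 6.4 also holds for compact orientable irreducible 3-manifolds whose boundary consists of tori, provided there is at least one canonical torus.*

**Proof:** Fill every component of $\partial M$. In hyperbolic pieces use slopes long enough that the pieces remain hyperbolic. In Seifert pieces use slopes that create exceptional fibers of order at least 3; this changes neither $f-\chi(P)$ nor $f+b$. The resulting closed manifold has the same canonical tori and the same weights, and its fundamental group is a quotient of $\pi_1(M)$. □

Finally we show that the bounds are attained. The building blocks are genus two manifolds of the kinds found in [Ko1]. The way they are strung together follows [Ko2] and [SS, Corollary 4.8].

**Proposition 6.7.** *Let $r\ge2$, $0\le p\le r-1$ and $0\le n'\le 2r/3$ be integers. There is a closed orientable irreducible 3-manifold of rank and Heegaard genus $r$ with total weight $3r-3$ and exactly $3r-3-n'$ pieces. Of these, $p$ are hyperbolic and $n'$ are weakly toroidal, and no others are toroidal.*

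**Proof:** Let $E$ be the exterior of a 2-bridge knot or link. The bridge sphere cuts $E$ into two halves and cuts $\partial E$ into four meridional annuli. Each half consists of collars of two of these annuli, joined by a 1-handle.

For a *link block*, take the Whitehead link or the $(2,4)$ torus link. Take two disks, and cut each by an arc into two regions. In each region put either a cone point of order 3 or a hole.

For a *knot block*, take the figure eight knot or the trefoil. Cut a Möbius band by two spanning arcs into two regions. In just one region put a cone point of order 3 or a hole.

In both cases take an orientable Seifert manifold over the resulting orbifold. Glue it to $\partial E$ so that fibers match meridians, and so that the vertical annuli over the arcs continue the bridge surface. Over each region lies a solid torus or $T^2\times I$. So each half of the block consists of two such manifolds joined by a 1-handle in the link case, and of one such manifold with a 1-handle attached in the knot case. Thus the block has a Heegaard splitting of genus two.

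The meridian of $E$ is not a fiber of $E$. So a link block has three pieces of weight 1, and a knot block has one piece of weight 1 and one weakly toroidal piece of weight 2.

Take $n'$ knot blocks and $k=r-1-n'$ link blocks, with $E$ hyperbolic in exactly $p$ of them. If $k\ge1$, arrange the link blocks in a chain, using holes to supply the tori along which they are glued. This leaves $2k+2\ge n'$ unused regions. Put holes in $n'$ of them and attach the knot blocks there, and put cone points in the rest. If $k=0$, then $n'\le2$, and we use one closed knot block or two knot blocks glued together. Choose all gluings so that fibers do not match.

The pieces of the blocks are then the JSJ pieces of the resulting closed manifold, and the total weight is $3(r-1)$. Amalgamating splittings of genera $g_1$ and $g_2$ along a torus gives a splitting of genus $g_1+g_2-1$ [Sc]. So the Heegaard genus is at most $2(r-1)-(r-2)=r$. By Theorem 6.4 the rank is at least $r$. Hence both equal $r$. □

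## References

[AFW] M. Aschenbrenner, S. Friedl and H. Wilton, *3-manifold groups*, European Mathematical Society, 2015.

[AL] I. Agol and Y. Liu, Presentation length and Simon's conjecture, *J. Amer. Math. Soc.* 25 (2012), 151–187.

[BF] M. Bestvina and M. Feighn, Bounding the complexity of simplicial group actions on trees, *Invent. Math.* 103 (1991), 449–469.

[BW] M. Boileau and R. Weidmann, The structure of 3-manifolds with two-generated fundamental group, *Topology* 44 (2005), 283–320.

[BZ] M. Boileau and H. Zieschang, Heegaard genus of closed orientable Seifert 3-manifolds, *Invent. Math.* 76 (1984), 455–468.

[Hi] M. Hill, Accessibility of partially acylindrical actions, arXiv:2102.09887.

[JS] W. Jaco and P. Shalen, Seifert fibered spaces in 3-manifolds, *Mem. Amer. Math. Soc.* 21 (1979), no. 220.

[Jo] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.

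[Ko1] T. Kobayashi, Structures of the Haken manifolds with Heegaard splittings of genus two, *Osaka J. Math.* 21 (1984), 437–455.

[Ko2] T. Kobayashi, Structures of full Haken manifolds, *Osaka J. Math.* 24 (1987), 173–215.

[PRZ] N. Peczynski, G. Rosenberger and H. Zieschang, Über Erzeugende ebener diskontinuierlicher Gruppen, *Invent. Math.* 29 (1975), 161–180.

[Sc] J. Schultens, The classification of Heegaard splittings for (compact orientable surface)$\times S^1$, *Proc. London Math. Soc.* 67 (1993), 425–448.

[SS] M. Scharlemann and J. Schultens, Comparing Heegaard and JSJ structures of orientable 3-manifolds, *Trans. Amer. Math. Soc.* 353 (2001), 557–584. Numbering follows arXiv:math/9802101.

[St] J. Stallings, Foldings of $G$-trees, in *Arboreal group theory*, MSRI Publ. 19, Springer, 1991, 355–368.

[SW] J. Schultens and R. Weidmann, On the geometric and the algebraic rank of graph manifolds, *Pacific J. Math.* 231 (2007), 481–510.

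[We] R. Weidmann, The Nielsen method for groups acting on trees, *Proc. London Math. Soc.* 85 (2002), 93–118.
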